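\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{On skew fibrations and Hopf maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof of the theorem of Ovsienko and Tabachnikov on the
dimensions of fibrations of affine space by pairwise skew affine subspaces.
The theorem of Adams on vector fields on spheres is not used.
An explicit formula turns the fibration into a map from a projective space
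to a sphere, and one Adams operation applied to one class gives the
Hurwitz-Radon bound.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

The Hopf maps \cite{Hop}
$$
S^3\to S^2,\qquad S^7\to S^4,\qquad S^{15}\to S^8
$$
can be written as
\begin{equation}
\label{HopfEq}
(x,y)\longmapsto\left(|x|^2-|y|^2,\;2xy\right),
\end{equation}
where $x$ and $y$ are complex numbers, quaternions or octonions.
This expression is even, so each of the three maps is defined on a real
projective space. We shall see that every fibration with skew fibers has an
even map of this kind, and that this map determines the possible dimensions.

Throughout, $n=p+q$ with $p\geq0$ and $q\geq1$.
Two affine $p$-planes in $\R^n$ are \textit{skew} if they have no common
point and no common direction.
A $(p,n)$-\textit{fibration} is a partition of $\R^n$ into pairwise skew
$p$-planes such that the plane through a point depends continuously on the
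point. A \textit{local} $(p,n)$-fibration is a partition of an open ball into
its intersections with pairwise skew $p$-planes, with the same continuity
requirement. The following theorem is due to V.~Ovsienko and
S.~Tabachnikov \cite{OT}.

\begin{thm}
\label{MainThm}
A $(p,n)$-fibration exists if and only if
\begin{equation}
\label{MainEq}
p\leq\rho(q)-1,
\end{equation}
where $q=n-p$ and $\rho$ is the Hurwitz-Radon function.
The same condition is necessary and sufficient for the existence of a local
$(p,n)$-fibration.
\end{thm}

The function $\rho$ is recalled in Section \ref{BackSec}.

The hard part is the necessity of (\ref{MainEq}).
In \cite{OT} it is obtained by constructing $p$ independent vector fields on
$S^{q-1}$ and quoting the theorem of Adams \cite{Ada}; later accounts
\cite{OT2}, \cite{Har} rest on the same theorem.
Adams, in turn, passes from vector fields to stunted projective spaces by the
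work of James and Atiyah on Stiefel manifolds and duality
\cite{Jam}, \cite{Ati1}, and then computes the $K$-theory of these spaces
with its operations. Shorter treatments go through fiber homotopy
trivializations of sphere bundles and Bott's characteristic classes, which
require the Thom isomorphism in real $K$-theory; see \cite{Bot2}, \cite{Woo}.

The proof given here needs none of these intermediate steps.
Vector fields come from comparing the fiber through a point $y$ with the fiber
through $0$. We compare it with the fiber through $-y$ instead. The result is
odd in $y$, and can be substituted for the product $2xy$ in (\ref{HopfEq}).
This gives a map $\RP^n\to S^q$.
The Adams operation $\psi^3$ is the identity on $\RP^n$ and is multiplication
by $3^{q/2}$ on $S^q$, and for $q$ divisible by $8$ the comparison of the two
yields (\ref{MainEq}). For other $q$, one Steenrod square is enough.
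We quote only Bott periodicity and standard properties of $K$-theory and of
the squares; in particular, every statement in which the Hurwitz-Radon
numbers occur is proved below.

Let us indicate what is borrowed.
The existence part and the description of the fibers as graphs follow \cite{OT}.
Formula (\ref{HopfEq}) for a general nonsingular bilinear map is the classical
Hopf construction, see \cite{Lam}; taking differences to obtain a map that is
odd in each of two variables is also standard, see \cite{FH}.
Proposition \ref{ExtProp} is a form of \cite[Theorem 1.2]{Ada}. The use of
Adams operations to prove it belongs to Adams, and the use of squares to
Steenrod and Whitehead \cite{SW}.
Our contribution is the direct passage from a skew fibration to the map
$\RP^n\to S^q$, together with the observation that the obstruction can be read
off on $\RP^n$ itself, with no computation for stunted spaces.
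The latter is a shortcut in Adams's argument that specialists may know.

\section{Hurwitz-Radon function and projective spaces}\label{BackSec}

Let $k$ be the exponent of $2$ in $q$. If $k=4a+b$ with $0\leq b\leq3$, then
$\rho(q)=8a+2^b$. In other words, $\rho(q)$ is the $(k+1)$-st term of the
sequence
$$
1,\,2,\,4,\,8,\,9,\,10,\,12,\,16,\,17,\,\ldots
$$
of positive integers congruent to $0,1,2$ or $4$ modulo $8$.
Let $\varphi(n)$ be the number of terms of this sequence that do not exceed $n$.
Then (\ref{MainEq}) is equivalent to
\begin{equation}
\label{PhiEq}
\varphi(p)\leq k.
\end{equation}

\subsection{Hurwitz matrices}

The fibrations are built from the following classical matrices
\cite{Hur}, \cite{Rad}.

\begin{lem}
\label{HurLem}
There exist $\rho(q)-1$ pairwise anticommuting real $(q\times q)$-matrices
$J_i$ with $J_i^2=-\Id$.
\end{lem}

\subsection{The collapse map}

Represent the points of $\RP^q$ by unit vectors $\pm(t,y)\in\R\times\R^q$.
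The simplest map of the form (\ref{HopfEq}) is
$$
c_q:\RP^q\to S^q,
\qquad
c_q(t,y)=\left(t^2-|y|^2,\;2ty\right).
$$
It sends the hyperplane $\RP^{q-1}=\{t=0\}$ to a point, and on the complement
it is the inverse stereographic projection of $y/t$.
Thus $c_q$ identifies $\RP^q/\RP^{q-1}$ with $S^q$.

\begin{prop}
\label{ExtProp}
If $c_q$ extends to a continuous map $\RP^{p+q}\to S^q$, then $p\leq\rho(q)-1$.
\end{prop}

\subsection{Facts from $K$-theory}

For a finite connected cell complex $X$, let $\KO(X)$ be the group of virtual
real vector bundles of rank zero, and let $K(X)$ be the ring of virtual complex
bundles. We use three textbook facts.

\smallskip
(A) \textit{Exactness and Bott periodicity} \cite{Bot1}, \cite{Kar}.
For a subcomplex $Y\subset X$, the sequence $\KO(X/Y)\to\KO(X)\to\KO(Y)$ is exact.
For $i\geq1$, the group $\KO(S^i)=\pi_i(BO)$ is $\Z$ if $i\equiv0,4$, is $\Z/2$
if $i\equiv1,2$, and is zero otherwise (modulo $8$).
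A reflection of $S^i$ acts on it by $-1$.

\smallskip
(B) \textit{The operation $\psi^3$} \cite[\S\S4--5]{Ada}.
There is a natural additive operation $\psi^3$ on virtual real bundles that
sends a line bundle to its tensor cube.
If $q$ is divisible by $4$, it acts on $\KO(S^q)$ as multiplication by $3^{q/2}$.

\smallskip
(C) \textit{Complex projective space and the Gysin sequence} \cite{Ati2}, \cite{Kar}.
One has $K(\CP^m)=\Z[h]/(h^{m+1})$, where $h=H-1$ and $H$ is the tautological
bundle. If $E$ is a complex line bundle on $X$, then the kernel of the
pull-back from $K(X)$ to the unit circle bundle of $E$ is the ideal generated
by $E-1$.

\smallskip
Let $L$ be the tautological line bundle on a real projective space, and put
$\lambda=L-1$. The next statement is well known \cite[Theorem 7.4]{Ada}.
We include a short derivation from (A) and (C), since this is where the
function $\varphi$ enters.

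\begin{lem}
\label{KOLem}
The group $\KO(\RP^n)$ is cyclic of order $2^{\varphi(n)}$, generated by $\lambda$.
\end{lem}

\section{Examples}

\subsection{Division algebras}

Let $D$ be a real division algebra of dimension $q$, and write $D=\R e\oplus W$.
The planes $\{(\xi,(e+\xi)y):\xi\in W\}$, indexed by $y\in D$, form a
$(q-1,2q-1)$-fibration of $W\times D$.
For $D=\C,\bbH,\bbO$ and $e=1$, the map constructed in Section \ref{MainSec}
is (\ref{HopfEq}).
For general $D$, Theorem \ref{MainThm} gives $q\leq\rho(q)$, that is,
$q\in\{1,2,4,8\}$. So any proof of the theorem also proves this result of
Bott, Milnor and Kervaire.

\subsection{The case $q=16$}

Let us see why there is a $(8,24)$-fibration but no $(9,25)$-fibration.
The generator of $\KO(S^{16})$ pulls back to a class $m\lambda$ on $\RP^n$,
where $m$ is not divisible by $2^8$. This class is annihilated by
$3^8-1=2^5\cdot205$, so the order of $\lambda$ is at most $2^{12}$.
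The order is $2^{12}$ on $\RP^{24}$ and $2^{13}$ on $\RP^{25}$.
The general case is no different.

\section{Proofs}

\subsection{Proof of Theorem \ref{MainThm}}\label{MainSec}

A fibration of $\R^n$ restricts to a local one. It is therefore enough to show
that a local fibration implies (\ref{MainEq}), and that (\ref{MainEq}) implies
a global fibration.

Consider a local $(p,n)$-fibration. Choose coordinates
$(\xi,\eta)\in\R^p\times\R^q$ such that the origin is the center of the ball
and the plane through the origin is $\eta=0$.
By continuity, for small $y\in\R^q$ the plane through $(0,y)$ is a graph
$$
\eta=y+B(y)\,\xi,
$$
where the matrix $B(y)$ is continuous in $y$. After a dilation, this holds for
all $|y|\leq1$. On the unit sphere of $\R\times\R^p\times\R^q$, define
\begin{equation}
\label{GEq}
G(t,\xi,y)=
\Bigl(t^2+|\xi|^2-|y|^2,\;\;2ty+\bigl(B(y)-B(-y)\bigr)\xi\Bigr)\in\R\times\R^q.
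\end{equation}

This map has no zeros. Indeed, if the first component vanishes, then $y\neq0$
and $(t,\xi)\neq0$. Suppose that the second one vanishes too.
If $t\neq0$, then the planes through $(0,y)$ and $(0,-y)$ meet over the point
$\xi/t$. If $t=0$, then they share the direction $(\xi,B(y)\xi)$.
Both are impossible, since these two planes are distinct and hence skew.

Furthermore, $G(-t,-\xi,-y)=G(t,\xi,y)$ and $G(t,0,y)=c_q(t,y)$.
Thus $G/|G|$ is a map $\RP^n\to S^q$ that extends $c_q$, and
Proposition \ref{ExtProp} gives (\ref{MainEq}).

Conversely, let $p\leq\rho(q)-1$. Take $p$ matrices from Lemma \ref{HurLem} and
put $J(\xi)=\sum\xi_iJ_i$, so that $J(\xi)^2=-|\xi|^2\,\Id$. Consider the planes
$$
\eta=y+J(\xi)\,y,\qquad y\in\R^q.
$$
A point $(\xi,\eta)$ lies on exactly one of them, the one with
$$
y=\frac{\eta-J(\xi)\,\eta}{1+|\xi|^2}.
$$
So these planes are the fibers of a smooth trivial bundle $\R^n\to\R^q$.
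If the planes of $y$ and $y'$ have a common direction, then $J(\xi)(y-y')=0$
for some $\xi\neq0$, whence $y=y'$. The fibers are pairwise skew, and the
theorem follows.

\medskip
\noindent\textbf{Remark}.
One may instead define continuity by asking that the fibers be the level sets
of a continuous map $\pi$ to a Hausdorff space. This implies the condition used
above. Indeed, let $z_j\to z$, and suppose that the direction spaces $V_j$ at
$z_j$ converge to $V$. A small $v\in V$ is a limit of vectors $v_j\in V_j$, so
$\pi(z+v)=\lim\pi(z_j+v_j)=\pi(z)$. Hence $V$ is the direction space at $z$,
and continuity follows from the compactness of the Grassmannian.

\subsection{Proof of Proposition \ref{ExtProp}}

Let $g:\RP^n\to S^q$ extend $c_q$, and let $k$ be the exponent of $2$ in $q$.

Assume that $k\leq2$, so that $\rho(q)=2^k$.
One has $H^*(\RP^n;\Z/2)=(\Z/2)[w]/(w^{n+1})$. Since $c_q^*$ is an isomorphism
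on $H^q(\,\cdot\,;\Z/2)$, the class $w^q$ is pulled back by $g$ from the sphere.
Its Steenrod squares of positive degree therefore vanish. But
$$
\Sq^{2^k}w^q=\binom{q}{2^k}\,w^{q+2^k},
$$
and the binomial coefficient is odd. Hence $q+2^k>n$, that is, $p<\rho(q)$.

Assume that $k\geq3$. Let $\beta$ generate $\KO(S^q)=\Z$.
By Lemma \ref{KOLem}, $g^*\beta=m\lambda$ for some integer $m$.
The restriction of this class to $\RP^q$ is $c_q^*\beta$, which, by (A),
generates the kernel of $\KO(\RP^q)\to\KO(\RP^{q-1})$.
This kernel is non-zero, because the two groups have orders $2^{\varphi(q)}$ and
$2^{\varphi(q)-1}$. Therefore $m$ is not divisible by $2^{\varphi(q)}$.

The square of a real line bundle is trivial, so $\psi^3\lambda=\lambda$. By (B),
$$
m\lambda=\psi^3g^*\beta=g^*\psi^3\beta=3^{q/2}\,m\lambda.
$$
Thus $2^{\varphi(n)}$ divides $(3^{q/2}-1)\,m$.

The exponent of $2$ in $3^{q/2}-1$ is $k+1$. Indeed, $3^{q/2}$ is obtained from
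$9^s$, with $s$ odd, by squaring $k-2$ times. One has $9^s-1\equiv8\pmod{16}$,
and squaring a number $x\equiv1\pmod 8$ multiplies $x-1$ by $x+1\equiv2\pmod8$.

Finally, $\varphi(n)=\varphi(p)+\varphi(q)$ since $q$ is divisible by $8$.
Comparing the exponents of $2$, we get
$$
\varphi(p)+\varphi(q)\leq(k+1)+(\varphi(q)-1),
$$
which is (\ref{PhiEq}).

\subsection{Proof of Lemma \ref{KOLem}}

The kernel of $\KO(\RP^i)\to\KO(\RP^{i-1})$ is the image of $c_i^*$.
By (A), it is cyclic, it is zero if $i\equiv3,5,6,7\pmod8$, and it has at most
two elements if $i\equiv1,2\pmod8$.
It also has at most two elements if $i\equiv0,4\pmod8$. To see this, let $r$
change the sign of the coordinate $y_1$. On $\RP^i$, the map $r$ coincides with
$-r\in SO(i+1)$, so it is homotopic to the identity; and $c_i\circ r$ is $c_i$
followed by a reflection of $S^i$. Hence $c_i^*=-c_i^*$.
It follows that
\begin{equation}
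\label{KerEq}
\left|\ker\bigl(\KO(\RP^N)\to\KO(\RP^n)\bigr)\right|\leq2^{\varphi(N)-\varphi(n)},
\qquad 0\leq n\leq N.
\end{equation}
Restricting to a point, we see that $|\KO(\RP^n)|\leq2^{\varphi(n)}$ for every $n$.

Choose $N\geq n$ with $N\equiv7\pmod8$. Then $N=2m+1$ with $m=\varphi(N)$.
The map $\pm z\mapsto z\otimes z$, for unit vectors $z\in\C^{m+1}$, identifies
$\RP^N$ with the circle bundle of $H^2$ over $\CP^m$, and $H$ pulls back to
$L\otimes\C$. By (C), the ring
$$
\Z[h]/\left(h^2+2h,\;h^{m+1}\right)
$$
embeds in $K(\RP^N)$, with $h$ going to the complexification of $\lambda$.
Modulo $h^2+2h$ one has $h^{m+1}=(-2)^mh$, so $h$ has additive order $2^m$ in
this ring. Hence $\lambda$ has order at least $2^{\varphi(N)}$ on $\RP^N$.

By (\ref{KerEq}), the multiples of $\lambda$ give at least $2^{\varphi(n)}$
distinct classes on $\RP^n$. Together with the upper bound, this proves the lemma.

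\subsection{Proof of Lemma \ref{HurLem}}

Taking direct sums, we may assume that $q=2^k$.
For $q=1,2,4,8$, use the left multiplications by the $q-1$ imaginary units of
$\R,\C,\bbH,\bbO$.
Since $\rho(16q)=\rho(q)+8$, it remains to pass from $q$ to $16q$.
If $I_1,\ldots,I_7$ are the matrices for $\bbO$, then
$$
E_i=\begin{pmatrix}I_i&0\\0&-I_i\end{pmatrix}\quad(i\leq7),
\qquad
E_8=\begin{pmatrix}0&-\Id\\ \Id&0\end{pmatrix}
$$
anticommute and have square $-\Id$. Their product $\omega=E_1\cdots E_8$ has
square $\Id$ and anticommutes with each $E_i$.
Given the matrices $J_j$ on $\R^q$, the matrices $E_i\otimes\Id$ and
$\omega\otimes J_j$ on $\R^{16}\otimes\R^q$ are as required.

\end{document}
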